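\documentclass{revtex4}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\GeV{\,\mbox{GeV}}
\def\cF{{\cal F}}
\def\bq{{\bf q}}
\def\bb{{\bf b}}
\def\bp{{\bf p}}
\def\bk{{\bf k}}

\begin{document}
\title{$D^*D\rho$ vertex from current algebra and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the form factor and the coupling constant of the $D^*D\rho$ vertex which need neither quark-hadron duality nor an extrapolation in $Q^2$. They follow from current algebra at leading order in $1/N_c$ and hold for any quark masses. The coupling obeys $|g_{D^*D\rho}|\le 2\sqrt{g_{DD\rho}\,g_{D^*D^*\rho}}/m_\rho$, and the factor 2 is optimal. At spacelike momenta the form factor is bounded from above and from below in terms of the elastic form factors and the $D^*\to D\gamma$ amplitudes. If we also assume heavy quark spin symmetry and keep only the lowest $\rho$ states, we obtain $6.6\lesssim g_{D^*D\rho}\lesssim 9.1$ GeV$^{-1}$, well above the QCD sum rule values. This interval, unlike the bounds, depends on the truncation.
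\end{abstract}

\maketitle

\section{Introduction}

The exchange of a $\rho$ meson is one of the main forces between charmed mesons. It enters the final state interactions in $B$ decays and the molecular description of states such as the $X(3872)$ and the $T_{cc}^+$. Its spin dependent part is governed by the $D^*D\rho$ vertex. Since the decay $D^*\to D\rho$ is kinematically forbidden, this vertex has to come from theory.

Os\'orio Rodrigues, Bracco, Nielsen and Navarra \cite{src} calculated it with three-point QCD sum rules (see \cite{review} for a review). They fitted the form factors at spacelike momenta, continued the fits to the meson poles and found $g_{D^*D\rho}=4.1\pm0.1$ GeV$^{-1}$, with an error that reflects only the continuum thresholds. Light cone sum rules (LCSR) \cite{lcsr0} put the $\rho$ on shell from the start, and now include radiative and higher twist corrections \cite{lcsr1,wang26}. There are also Dyson-Schwinger results \cite{dse} and a recent dispersive analysis \cite{mutke}. Each of these calculations rests on a duality ansatz, a fit function or a truncated expansion, and the values in use disagree. For the heavy quark parameter $\lambda\propto g_{D^*D\rho}$, the latest LCSR give $0.26\pm0.05$ GeV$^{-1}$ \cite{wang26}, whereas meson exchange models commonly take $0.56$ GeV$^{-1}$ \cite{isola}.

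We look instead for constraints that all such calculations should satisfy, and we build on several known ideas. Current algebra \cite{fdgm} gives inequalities for form factors at spacelike momenta \cite{cr,bj}. Parton densities in the transverse plane are positive \cite{soper}, and Burkardt \cite{burk} used this to bound the helicity flip distribution of the nucleon; his work is the closest to our method. At large distances the transverse densities single out the lightest exchanged states \cite{msw}, and an inequality between the electric and magnetic densities is known for the pion cloud of the nucleon \cite{gw}. Positivity also limits three-point couplings in gravity \cite{cemz} and, through numerical bootstrap methods, the couplings of the $\rho$ to light mesons at large $N_c$ \cite{boot}.

In this paper we show that at large $N_c$ the positivity of the current matrix elements extends to timelike momenta, all the way to the $\rho$ pole, where it bounds the on-shell coupling. We also enclose the spacelike form factor in a band. To our knowledge both results are new, and the first is the first model independent limit on $g_{D^*D\rho}$. We derive them in the next section. In Section III we evaluate them and compare with earlier calculations.

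\section{The sum rule for the $D^*D\rho$ vertex}

We work in the isospin limit, with the currents
\beq
j_\mu=\bar d\gamma_\mu u\,,\qquad J_\mu=\bar u\gamma_\mu u-\bar d\gamma_\mu d\,.
\eeq
Let $n$ be a null vector, and let $e_1,e_2$ be orthonormal spacelike vectors orthogonal to $n$. Boldface denotes components along $e_1,e_2$. On the plane $n\cdot x=0$ we define
\beq
T(\bk)=\int d\Sigma\; e^{i\bk\cdot{\bf x}}\,n\cdot j(x)\,,\qquad
T_J(\bk)=\int d\Sigma\; e^{i\bk\cdot{\bf x}}\,n\cdot J(x)\,,
\eeq
normalized so that $T_J({\bf 0})=2I_3$. The results of this section rest on two standard inputs.

(i) {\it The Fubini-Dashen-Gell-Mann sum rule} \cite{fdgm}. The relation
\beq
[\,T(\bk')^\dagger,\,T(\bk)\,]=T_J(\bk-\bk')
\label{comm}
\eeq
holds between hadron states, with the left hand side given by a sum over intermediate hadrons. Its forward case is the vector part of the Adler sum rule.

(ii) {\it The large $N_c$ limit} \cite{largen}. Mesons are stable, and the form factors of $J_\mu$ are meromorphic, with their lowest pole at $m_\rho^2$. Channels with exotic flavor have no intermediate states. The zero width approximation is also made in the sum rules of \cite{src,lcsr0,lcsr1,wang26}.

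\subsection{The phenomenological side}

With $q=p'-p$, $t=q^2=-Q^2$ and real polarization vectors, the matrix elements of $J_\mu$ are
\begin{align}
\langle D^+(p')|J_\mu|D^+(p)\rangle&=(p+p')_\mu\,F(t)\,,\nonumber\\
\langle D^{*+}(p',\epsilon')|J_\mu|D^+(p)\rangle&=i\,\varepsilon_{\mu\nu\alpha\beta}\,\epsilon'^\nu p'^\alpha p^\beta\,G(t)\,,\label{ff}\\
\langle D^{*+}(p',\epsilon')|J_\mu|D^{*+}(p,\epsilon)\rangle&=(p+p')_\mu\big[-\epsilon'\!\cdot\epsilon\;F_*(t)+(\epsilon'\!\cdot q)(\epsilon\cdot q)\,H(t)\big]
+(\epsilon_\mu\,\epsilon'\!\cdot q-\epsilon'_\mu\,\epsilon\cdot q)\,F_M(t)\,.\nonumber
\end{align}
Isospin gives $F(0)=F_*(0)=1$. By time reversal we can choose the phases so that all form factors are real for $t<m_\rho^2$, with $G(0)\ge0$.

The coupling constants are defined by the residues at the $\rho^0$ pole:
\beq
\lim_{t\to m_\rho^2}(m_\rho^2-t)\,\big(F,\;F_*,\;G\big)=C\,\big(g_{DD\rho},\;g_{D^*D^*\rho},\;g_{D^*D\rho}\big)\,,\qquad C=\sqrt2\,f_\rho m_\rho\,,
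\label{res}
\eeq
where $\langle0|j_\mu|\rho^+\rangle=f_\rho m_\rho\epsilon_\mu$. This is the normalization of the final result of \cite{src}; the couplings of a charged $\rho$ are larger by $\sqrt2$. In the sum rule with an off-shell $\rho$ the current is left at finite $Q^2$. The form factor calculated there is therefore, in this normalization,
\beq
g(Q^2)=\frac{m_\rho^2+Q^2}{C}\;G(-Q^2)\,.
\label{offshell}
\eeq

We now take all states with the same value of $n\cdot p$. Then $n\cdot q=0$ and $t=-\bq^2$, even when the masses differ. We label the $D^+$ by $0$, and we label by $i=1,2$ the $D^{*+}$ states with polarization
\beq
\epsilon_i(p)=e_i-\frac{e_i\cdot p}{n\cdot p}\;n\,.
\eeq
These vectors satisfy $\epsilon_i\cdot n=0$, $\epsilon_i(p')\cdot\epsilon_j(p)=-\delta_{ij}$ and $\epsilon_i\cdot q=-q_i$. Define
\beq
\cF_{ab}(\bq)=\frac{\langle a,p'|\,n\cdot J\,|b,p\rangle}{2\,n\cdot p}\,.
\eeq
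When (\ref{ff}) is contracted with $n$, the term in $F_M$ drops out. Since $q=q_1e_1+q_2e_2+cn$ for some number $c$, the Levi-Civita structure reduces to $\pm(n\cdot p)\,\tilde q_i$, with $\tilde\bq=(-q_2,q_1)$. For a suitable orientation of $e_1,e_2$ we obtain
\beq
\cF_{00}=F\,,\qquad \cF_{0i}=\cF_{i0}=\frac i2\,\tilde q_i\,G\,,\qquad \cF_{ij}=\delta_{ij}F_*+q_iq_jH\,.
\label{matrix}
\eeq
The equality $\cF_{0i}=\cF_{i0}$ follows from hermiticity, $\cF(\bq)^\dagger=\cF(-\bq)$.

\subsection{The current algebra side}

We take (\ref{comm}) between $\langle a,p'|$ and $|b,p\rangle$, with $\bk=-\bp$ and $\bk'=-\bp'$. In the ordering $T^\dagger T$ the intermediate states $X$ have zero transverse momentum and the flavor $c\bar u$. In the ordering $TT^\dagger$ they have $I_3=3/2$, that is, the flavor $c\bar d\,u\bar d$. This second term is suppressed by $1/N_c$. Indeed, the leading diagrams are planar with a single quark loop, and any cut through them contains only one quark-antiquark pair. What remains is
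\beq
\cF_{ab}(\bp'-\bp)=\sum_X A_{Xa}(\bp')^*\,A_{Xb}(\bp)\,,\qquad
A_{Xb}(\bp)=\frac{\langle X,{\bf 0}|\,n\cdot j\,|b,p\rangle}{2\,n\cdot p}\,.
\label{gram}
\eeq
The sum runs over all $c\bar u$ mesons, and we do not truncate it or model it. For any finite set of momenta $\bp_r$ and complex numbers $v_{ra}$ it implies
\beq
\sum_{r,s,a,b}v_{ra}^*\,\cF_{ab}(\bp_r-\bp_s)\,v_{sb}=\sum_X\Big|\sum_{s,b}A_{Xb}(\bp_s)\,v_{sb}\Big|^2\ge0\,.
\eeq

Bochner's theorem states that a continuous positive definite function is the Fourier transform of a finite positive measure. Applying it to $v^\dagger\cF v$ for every constant vector $v$, and polarizing in $v$, we get
\beq
\cF_{ab}(\bq)=\int e^{i\bq\cdot\bb}\,d\mu_{ab}(\bb)\,,\qquad \int d\mu_{ab}=\delta_{ab}\,,
\label{bochner}
\eeq
where $\mu$ is a measure whose values are positive semidefinite $3\times3$ matrices. It is real, because it is hermitian and $\cF$ is symmetric. Physically, $\mu$ is the distribution of the light antiquark in the transverse plane.

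To reach timelike momenta we use a theorem on characteristic functions (\cite{lukacs}, Theorem 7.1.1). If the Fourier transform of a finite positive measure on the line is analytic in the disk $|Q|<R$, then the measure integrates $e^{\kappa|x|}$ for all $\kappa<R$, and the Fourier integral represents the function in the strip $|{\rm Im}\,Q|<R$.

By (ii) and (\ref{matrix}), the theorem applies with $R=m_\rho$ to each diagonal element $\mu_{aa}$, projected on either axis. The off-diagonal elements are then controlled by $2|\mu_{ab}|\le\mu_{aa}+\mu_{bb}$. Hence (\ref{bochner}) holds for $\bq=(Q,0)$ with $|{\rm Im}\,Q|<m_\rho$, and all moments of $\mu$ are finite.

\subsection{The bounds}

We first set $\bq=(Q,0)$, write $x=b_1$, and keep the states $0$ and $2$. Comparing (\ref{matrix}) with (\ref{bochner}) gives
\beq
F=\int\cos Qx\;d\mu_{00}\,,\qquad F_*=\int\cos Qx\;d\mu_{22}\,,\qquad \frac Q2\,G=\int\sin Qx\;d\mu_{02}\,.
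\label{oned}
\eeq
For real functions $f$ and $h$, the positivity of $\mu$ gives the Schwarz inequality
\beq
\Big(\int fh\;d\mu_{02}\Big)^2\le\int f^2\,d\mu_{00}\int h^2\,d\mu_{22}\,.
\eeq
For real $Q$ we choose $f=\sqrt2\sin(Qx/2)$ and $h=\sqrt2\cos(Qx/2)$, and find
\beq
\frac{Q^2}{4}\,G^2\le(1-F)(1+F_*)\,.
\eeq
For $Q=i\kappa$ with $0<\kappa<m_\rho$, the functions in (\ref{oned}) become hyperbolic. We choose $f=\sqrt2\sinh(\kappa x/2)$ and $h=\sqrt2\cosh(\kappa x/2)$, and find
\beq
\frac{\kappa^2}{4}\,G^2\le(F-1)(F_*+1)\,.
\eeq
In both cases $f$ and $h$ may be interchanged. Altogether,
\beq
G(t)^2\le\frac4t\,\big(F(t)\mp1\big)\big(F_*(t)\pm1\big)\qquad\mbox{for all }\;t<m_\rho^2\,,
\label{allt}
\eeq
for both choices of sign, with $t=0$ understood as a limit.

We multiply (\ref{allt}) by $(m_\rho^2-t)^2$, let $t\to m_\rho^2$ and use (\ref{res}). The constant $C$ cancels. Since $F,F_*\ge1$ for $0<t<m_\rho^2$, the two charge couplings are non-negative, and we arrive at our main result:
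\beq
\boxed{\;|g_{D^*D\rho}|\le\frac{2}{m_\rho}\,\sqrt{g_{DD\rho}\;g_{D^*D^*\rho}}\;}
\label{main}
\eeq
We have made no expansion in $\alpha_s$, in the light quark mass or in $1/m_c$. It is convenient to introduce
\beq
\xi=\frac{m_\rho\,g_{D^*D\rho}}{2\sqrt{g_{DD\rho}\,g_{D^*D^*\rho}}}\,,
\eeq
so that (\ref{main}) reads $|\xi|\le1$.

We now use both transverse directions to bound the spacelike form factor from both sides. Let $\tau=(-b_2,b_1)/b$ be the unit vector tangent to the circle of radius $b=|\bb|$, and define
\beq
d\nu=\tau_i\,d\mu_{0i}\,,\qquad d\sigma=\frac12\big(d\mu_{00}+\tau_i\tau_j\,d\mu_{ij}\big)\,.
\eeq
The point $b=0$ will not contribute. Evaluating $\mu$ on the vector $(1,-\tau)$ shows that $\sigma-\nu$ is a positive measure.

From (\ref{matrix}) and (\ref{bochner}) we have $QG/2=(\tilde q_i/Q)\int\sin(\bq\cdot\bb)\,d\mu_{0i}$. We average this over the direction of $\bq$. The average of $(\tilde q_i/Q)\sin(\bq\cdot\bb)$ is $\tau_iJ_1(Qb)$, so that
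\beq
G(-Q^2)=\int b\,\Lambda(Qb)\,d\nu\,,\qquad \Lambda(z)=\frac{2J_1(z)}{z}\,.
\label{Gnu}
\eeq
The same integral taken with $\sigma$ contains only elastic form factors. Let $\hat F(b)=\int d^2q\,e^{-i\bq\cdot\bb}F(-\bq^2)/(2\pi)^2$, and similarly for the other functions. The tangential component of $-\partial_i\partial_j\hat H$ is $-\hat H'/b$, and therefore
\beq
\bar G(-Q^2)\equiv\int b\,\Lambda(Qb)\,d\sigma=\frac1Q\int d^2b\;J_1(Qb)\Big[\hat F(b)+\hat F_*(b)-\frac{\hat H'(b)}{b}\Big]\,.
\label{Gbar}
\eeq
The difference $\bar G-G$ is the integral of $\Lambda(Qb)$ with the positive measure $b\,d(\sigma-\nu)$. The total mass of this measure is
\beq
\Delta=\bar G(0)-G(0)\ge0\,.
\label{delta}
\eeq
Since $-0.133<\Lambda(z)\le1$ for real $z$, we obtain our second result:
\beq
\boxed{\;\bar G(-Q^2)-\Delta\;\le\;G(-Q^2)\;\le\;\bar G(-Q^2)+0.133\,\Delta\qquad\mbox{for all }\;Q^2\ge0\;}
\label{band}
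\eeq
The inequality $\Delta\ge0$ is the analogue of an intermediate step in \cite{burk}. Equation (\ref{band}) says that when it is nearly saturated, the elastic form factors determine the transition form factor at every spacelike momentum.

\subsection{Sharpness of the bound}

We now show that (\ref{main}) cannot be improved with the same positivity and analyticity, even if $G(0)$ is known. For $T_0>0$ consider
\beq
P(-Q^2)=\frac{m_\rho^2\,e^{-T_0Q^2}}{m_\rho^2+Q^2}\,,\qquad
\hat P(b)=\int_{T_0}^\infty ds\;m_\rho^2\,e^{-m_\rho^2(s-T_0)}\,\frac{e^{-b^2/4s}}{4\pi s}\,.
\eeq
Denote by $\langle\cdots\rangle$ the average over $s$ with the last integrand as weight. The function $(m_\rho^2-\nabla^2)\hat P$ is a positive Gaussian, and hence
\beq
\Big(\frac{\hat P'}{\hat P}\Big)^2=\Big\langle\frac b{2s}\Big\rangle^2\le\Big\langle\frac{b^2}{4s^2}\Big\rangle=\frac{\nabla^2\hat P}{\hat P}+\Big\langle\frac1s\Big\rangle\le m_\rho^2+\frac1{T_0}\,.
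\label{grad}
\eeq
Take $H=0$ and
\beq
F=F_*=\eta P+(1-\eta)J_0(Qb_0)\,,\qquad
G=\eta\,\frac{2\xi}{m_\rho}\,P+(1-\eta)\,\zeta\,b_0\,\Lambda(Qb_0)\,,
\eeq
with $0<\eta<1$ and $|\zeta|\le1$. The only singularity of these functions is the $\rho$ pole, and their residues have the ratio $\xi$.

Let $d\omega$ be the uniform probability measure on the circle $b=b_0$. The measure in (\ref{bochner}) then has $\mu_{ij}=\delta_{ij}\,\mu_{00}$, $\mu_{0i}=\tau_i\,\nu$ and
\beq
d\mu_{00}=\eta\hat P\,d^2b+(1-\eta)\,d\omega\,,\qquad
d\nu=-\eta\,\frac{\xi}{m_\rho}\,\hat P'\,d^2b+(1-\eta)\,\zeta\,d\omega\,.
\eeq
It is positive when $|\nu|\le\mu_{00}$. By (\ref{grad}) this holds for any $|\xi|<1$ if $T_0$ is large enough. Increasing $T_0$ if necessary, we can choose $\eta$ to give any positive value of $g_{DD\rho}=\eta\,m_\rho^2\,e^{T_0m_\rho^2}/C$, and then $\zeta b_0$ to give any value of $G(0)$. The factor 2 in (\ref{main}) is therefore optimal. The construction also shows that a lower limit on $|g_{D^*D\rho}|$ requires further input.

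The derivation of the bounds did not use the quark masses. At large $N_c$, adding a degenerate copy of a flavor does not change the dynamics, so that any flavor can play the role of $(u,d)$. The same bounds thus hold for the $B^*B\rho$, $D_s^*D_s\phi$ and $D^*DJ/\psi$ vertices, with $m_\rho$ replaced by the mass $m_V$ of the vector meson.

This provides two checks. For the current of a heavy quark in a meson of mass $M$, spin symmetry gives $F=F_*=MG=\xi_{\rm IW}(w)$, where $\xi_{\rm IW}$ is the Isgur-Wise function and $w=1-t/2M^2$. For $t<0$, Eq.~(\ref{allt}) becomes $\frac12(1+w)\,\xi_{\rm IW}^2\le1$, which is exactly Bjorken's bound \cite{bj}. If the spin symmetry relations are continued to the quarkonium pole, they give $\xi=m_V/2M$. This tends to 1 with the heavy quark mass, so that (\ref{main}) is saturated in that limit.

\section{Results and discussion}

Our numerical inputs are listed in Table~\ref{tab1}. The masses and branching ratios are from \cite{pdg} and $f_\rho$ is from \cite{bjz}. The $D^{*0}$ radiative width follows from its branching ratios, once $\Gamma(D^{*0}\to D^0\pi^0)$ is obtained from $\Gamma(D^{*+}\to D^0\pi^+)$ by isospin and $P$-wave phase space.

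\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$m_\rho$ (GeV)&$m_{\rho'}$ (GeV)&$m_{\rho''}$ (GeV)&$f_\rho$ (GeV)&$\Gamma(D^{*+}\to D^+\gamma)$ (keV)&$\Gamma(D^{*0}\to D^0\gamma)$ (keV)\\ \hline
0.775&1.465&1.72&0.216&$1.33\pm0.33$&$19.5\pm0.9$\\ \hline
\end{tabular}
\caption{Numerical inputs.}
\label{tab1}
\end{table}

The radiative widths are $\Gamma=\alpha\,g_\gamma^2k^3/3$, with photon energies $k=135.7$ and $137.0$ MeV. This gives $|g_\gamma^+|=0.47\pm0.06$ and $|g_\gamma^0|=1.77\pm0.04$ GeV$^{-1}$. The isovector part of the electromagnetic current is $J_\mu/2$, so that $G(0)=|g_\gamma^+-g_\gamma^0|$. With the usual opposite signs \cite{amundson},
\beq
G(0)=2.24\pm0.07\GeV^{-1}\,,\qquad g(Q^2=0)=5.7\pm0.2\GeV^{-1}\,.
\label{G0}
\eeq

The bound on the coupling is $|g_{D^*D\rho}|\le2.58\GeV^{-1}\sqrt{g_{DD\rho}\,g_{D^*D^*\rho}}$. In the heavy quark limit one writes $g_{DD\rho}=g_{D^*D^*\rho}=\beta g_V/2$ and $g_{D^*D\rho}=2\lambda g_V$, with $g_V\simeq5.9$, and the bound becomes
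\beq
|\lambda|\le\frac{\beta}{2m_\rho}\,.
\label{lambda}
\eeq
Table~\ref{tab2} compares it with three sets of couplings. The last set is vector meson dominance (VMD), in which $F$, $F_*$ and $G$ are single poles normalized at $t=0$. All three sets satisfy the bound, but the standard exchange model parameters come within 4\% of it. At $\beta=0.9$, any value of $\lambda$ above $0.58$ GeV$^{-1}$ is incompatible with (\ref{lambda}). The two parameters therefore cannot be varied independently in calculations of hadronic molecules without leaving the region allowed at large $N_c$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}\hline
&$g_{DD\rho}$&$g_{D^*D\rho}$ (GeV$^{-1}$)&limit (\ref{main}) (GeV$^{-1}$)&$\xi$\\ \hline
LCSR \cite{wang26}: $\beta=0.73$, $\lambda=0.26$ GeV$^{-1}$&2.2&3.1&5.6&0.55\\ \hline
Exchange models \cite{isola}: $\beta=0.9$, $\lambda=0.56$ GeV$^{-1}$&2.7&6.6&6.9&0.96\\ \hline
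VMD with (\ref{G0})&2.5&5.7&6.5&0.87\\ \hline
\end{tabular}
\caption{Central values of the couplings, with $g_{D^*D^*\rho}=g_{DD\rho}$, and the corresponding upper limits.}
\label{tab2}
\end{table}

To evaluate the band (\ref{band}) we need the elastic form factors. They could be taken from lattice QCD. Here we make two approximations, which are not part of the derivation above. We use spin symmetry, $F_*=F$ and $H=0$, and we keep two poles in the charge form factor:
\beq
F(t)=a\,\frac{m_\rho^2}{m_\rho^2-t}+(1-a)\,\frac{m_{\rho'}^2}{m_{\rho'}^2-t}\,.
\label{twopole}
\eeq
We assume nothing about the shape of $G$. A pole of mass $m$ has the density $m^2K_0(mb)/2\pi$, and (\ref{Gbar}) gives
\beq
\bar G(-Q^2)=a\,\phi(m_\rho)+(1-a)\,\phi(m_{\rho'})\,,
\eeq
where
\beq
\phi(m)=\frac{2m^2}{Q}\int_0^\infty db\;b\,K_0(mb)\,J_1(Qb)=\frac{\pi}{2m}\;{}_2F_1\Big(\frac32,\frac32;2;-\frac{Q^2}{m^2}\Big)\,.
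\eeq

The parameter $a$ is constrained from both sides. The positivity of $\hat F$ as $b\to0$ requires $a\le m_{\rho'}^2/(m_{\rho'}^2-m_\rho^2)=1.389$. The condition (\ref{delta}) reads $1.072+0.955\,a\ge2.24$, or $a\ge1.22$. It follows that
\beq
3.1\le g_{DD\rho}\le3.5\,,\qquad 0\le\Delta\le0.158\GeV^{-1}\,,\qquad g_{D^*D\rho}\le9.1\GeV^{-1}\,,
\label{upper}
\eeq
where the last inequality is (\ref{main}). In this approximation the measured magnetic moment is within 7\% of the largest one that positivity permits.

Table~\ref{tab3} shows the resulting band. At the tabulated momenta it is widest for $a=1.389$, and we quote that case. Changing $G(0)$ shifts the lower edge by the same amount.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$Q^2$ (GeV$^2$)&$\phi(m_\rho)$&$\phi(m_{\rho'})$&allowed $G(-Q^2)$&Ref.~\cite{src}&VMD\\ \hline
0&2.027&1.072&2.24 (input)&1.06&2.24\\ \hline
0.25&1.366&0.947&1.371 -- 1.550&0.71&1.58\\ \hline
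0.5&1.016&0.846&0.925 -- 1.104&0.52&1.22\\ \hline
1&0.657&0.695&0.485 -- 0.664&0.32&0.84\\ \hline
\end{tabular}
\caption{The band (\ref{band}) for the charge form factor (\ref{twopole}), compared with earlier parametrizations of $G$. All entries except $Q^2$ are in GeV$^{-1}$.}
\label{tab3}
\end{table}

For Ref.~\cite{src} we converted the charged $\rho$ fit $5.12\,e^{-Q^2/4.33}$ to $G$ by multiplying it by $f_\rho m_\rho/(m_\rho^2+Q^2)$. We used the value $f_\rho=0.161$ GeV adopted there, so that the decay constant cancels. The fit lies below the band at all tabulated momenta. At $Q^2=0$, where the comparison is directly with experiment, it is too small by a factor of two. The VMD form factor falls too slowly and lies above the band.

As shown in Section II D, a lower limit on the coupling needs a hypothesis about the excited states. We consider two, and in both we use the fact that $G$ falls as $1/Q^4$, up to logarithms \cite{asym}.

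The first hypothesis is that in $G=\sum_kr_k/(m_k^2-t)$ all the excited $\rho$ states have residues of one sign. The fall-off gives $\sum_kr_k=0$, and $G(0)>0$ then forces that sign to be negative. Hence $G(0)\le r_0/m_\rho^2$, or
\beq
g_{D^*D\rho}\ge g(Q^2=0)=5.7\pm0.2\GeV^{-1}\,.
\eeq
This estimate uses neither (\ref{twopole}) nor spin symmetry.

The second hypothesis allows arbitrary signs but keeps only $\rho$, $\rho'$ and $\rho''$ in $G$. Then
\beq
G(-Q^2)=\frac{G(0)\,(1+cQ^2)}{\prod_k(1+Q^2/m_k^2)}\,,
\eeq
with one free constant $c$. Eliminating $c$ in favor of the value at $Q^2=1\GeV^2$, we find
\beq
g_{D^*D\rho}=7.075\,G(0)-13.88\,G(-1\GeV^2)\,.
\eeq
The last row of Table~\ref{tab3}, together with (\ref{upper}), now gives
\beq
6.6\GeV^{-1}\lesssim g_{D^*D\rho}\lesssim9.1\GeV^{-1}\,.
\label{window}
\eeq
The lower end moves by $\pm0.6$ GeV$^{-1}$ with the error of $G(0)$. Under either hypothesis the coupling is well above both the three-point value, $4.1\pm0.1$ GeV$^{-1}$ \cite{src}, and the value $3.1\pm0.6$ GeV$^{-1}$ implied by the LCSR of \cite{wang26}.

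These numbers do not have the same status as the bounds. The quantity $\Delta$ is a small difference, and a 10\% correction to either of its terms would exceed it. Table~\ref{tab3} and Eq.~(\ref{window}) are thus estimates within the stated approximations, and we do not claim a model independent central value. Nor have we bounded the $1/N_c$ corrections to (\ref{main}) and (\ref{band}), which come from the exotic term dropped in (\ref{gram}) and from the two-pion continuum. The dispersive analysis of \cite{mutke} is complementary in this respect. It includes that continuum and the $\rho$ width, at the price of a truncated chiral expansion, whereas we include the whole meson spectrum at zero width.

In conclusion, current algebra at large $N_c$ constrains the $D^*D\rho$ form factor at all spacelike momenta and at timelike momenta up to the $\rho$ pole. At the pole it gives the optimal inequality $m_\rho^2\,g_{D^*D\rho}^2\le4\,g_{DD\rho}\,g_{D^*D^*\rho}$, and at spacelike momenta the two-sided bound (\ref{band}). Neither result depends on a Borel mass, a continuum threshold or a fit function. The measured radiative decays indicate that the physical vertex lies close to these limits.

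\end{document}
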